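\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\Tt}{\mathbb T^2}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[From a kinetic equation to two random walks]{From a kinetic equation to two random walks: a short proof of an anomalous diffusive limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The linear phonon Boltzmann equation in dimension two describes a particle whose free flights are dependent and have infinite variance. Basile proved that its position, rescaled as $(N\ln N)^{-1/2}Y(Nt)$, converges to a Brownian motion. We give a short proof. Because the scattering kernel has rank two, $Y$ is, apart from its first flight, exactly the sum of two independent random walks, read at random times that obey a law of large numbers. No truncation of the flights, martingale theorem or mixing estimate is needed. We also correct a factor $8$ in the limiting variance, and obtain strong convergence of the Boltzmann equation to the diffusion equation for all square integrable data.
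\end{abstract}

\maketitle

\section{Introduction}

Heat conduction in low dimensional lattices is often anomalous, because long waves travel very far before they are scattered (see the review \cite{LLP}). Kinetic theory describes this effect through a Boltzmann equation for phonons. For harmonic lattices with a weak conservative noise, Basile, Olla and Spohn \cite{BOS} derived a linear equation of this kind. A phonon with small wave number $k$ has speed of order one, and is scattered at a rate of order $|k|^2$.

The equation is associated with a Markov process. The wave number $K(t)$ is a jump process, and the position is $Y(t)=\int_0^t v(K(t'))\,dt'$, where $v$ is the velocity. In dimension $d$, the probability that a flight between two collisions is longer than $\lambda$ is of order $\lambda^{-1-d/2}$. For $d=1$ the scaling limit of $Y$ is a stable process of index $3/2$, as shown by Jara, Komorowski and Olla \cite{JKO} and by Basile and Bovier \cite{BB}.

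For $d=2$ the variance of a flight diverges logarithmically, and Basile \cite{Ba} proved that $(N\ln N)^{-1/2}Y(N\cdot)$ converges to a Brownian motion. Her proof truncates the flights and applies the martingale invariance principle of \cite{DR} to each projection. The conditional variances are controlled by uniform ergodicity, and the projections are then reassembled. A second argument in \cite{Ba}, by moments, gives the finite dimensional distributions. General limit theorems for stationary mixing sequences with infinite variance can be found in \cite{Br,BK}. An invariance principle with the same scaling, for a different flight process, is proved in \cite{MT}.

Our proof removes the dependence before any limit is taken. At each collision the new wave number is sampled from one of two fixed distributions, and the past only affects which of the two is used. We prepare two independent stacks of i.i.d.\ flights, one for each distribution, and let the particle draw from them. Since addition is commutative, the position depends only on how much of each stack has been used. By the law of large numbers, each stack supplies half of the flights. The theorem therefore reduces to an invariance principle for symmetric i.i.d.\ steps, which we prove from their explicit characteristic function. The price is that the argument relies on the finite rank of the kernel.

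The ingredients are classical. Building a Markov chain from stacks of independent variables is an old device, used for instance in \cite{Bi1}. Sums of variables governed by a discrete Markov chain are studied in \cite{OB,Wo}. The closest precedent is \cite[Section 3]{JKO}, where the one dimensional kernel is written as a mixture of two distributions, with a two-state chain of labels. There the path is cut into regeneration blocks, and one component of the mixture must have lighter tails than the other. Here both components contribute to the limit. What we add is the use of the exact identity \eqref{eq:main}, which makes blocks and tail comparisons unnecessary.

Finally, we deduce the diffusive limit of the Boltzmann equation. As in \cite[Section 3]{JKO}, qualitative convergence to equilibrium is enough, so the Nash inequality of \cite{Ba} is not needed. For an analytic approach to such limits, when the collision rate does not vanish, see \cite{MMM}.

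\section{The model}

We identify $\Tt$ with $[-\frac12,\frac12)^2$, and write $s_a(k)=\sin^2(\pi k_a)$ for $a=1,2$, and $s=s_1+s_2$. The velocity and the scattering kernel are
\[
v_a(k)=\frac{\sin(\pi k_a)\cos(\pi k_a)}{\sqrt{s(k)}}\quad(k\ne0),
\qquad R(k,k')=16\sum_{a=1}^2 s_a(k)s_a(k').
\]
Note that $v$ is odd and $|v|\le1$. The unknown $u(t,y,\alpha,k)$ depends on a position $y\in\R^2$, a polarization $\alpha\in\{1,2\}$ and a wave number $k\in\Tt$. It solves
\begin{equation}\label{eq:B}
\partial_tu+v\cdot\nabla_y u=\cL u,\qquad
\cL f(\alpha,k)=\int_{\Tt}dk'\,R(k,k')\big[f(3-\alpha,k')-f(\alpha,k)\big].
\end{equation}

In the jump process generated by $\cL$, the polarization flips at each jump and has no influence on the wave number $K(t)$. The latter leaves $k$ at rate $\Phi(k)=\int R(k,k')\,dk'=8s(k)$. Its successive values $X_0,X_1,\dots$ form a Markov chain with kernel $P(k,dk')=\Phi(k)^{-1}R(k,k')\,dk'$, that is,
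\begin{equation}\label{eq:mix}
P(k,dk')=\sum_{a=1}^2q_a(k)\,\nu_a(dk'),\qquad
q_a=\frac{s_a}{s},\qquad \nu_a(dk)=2s_a(k)\,dk.
\end{equation}
Here $q_1+q_2=1$, and $\nu_1,\nu_2$ are even probability measures.

Let $e_0,e_1,\dots$ be i.i.d.\ exponential variables of mean one, independent of the chain. The $n$-th flight has duration $\tau_n=e_n/\Phi(X_n)$ and displacement $\xi_n=\tau_nv(X_n)$. The clock $T(x)$ and the position $S(x)$, for real $x\ge0$, are the linear interpolations of
\[
T(n)=\sum_{m=0}^{n-1}\tau_m,\qquad S(n)=\sum_{m=0}^{n-1}\xi_m,\qquad n=0,1,2,\dots
\]
Since $\Phi\le16$, the clock is almost surely an increasing bijection of $[0,\infty)$, and
\[
Y(t):=\int_0^tv(K(t'))\,dt'=S\big(T^{-1}(t)\big).
\]

\section{Main results}

Throughout, the law $\mu$ of $X_0$ is any probability measure with $\mu(\{0\})=0$. This is equivalent to the hypothesis of \cite{Ba}. For $N\ge2$ set
\[
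b_N=\sqrt{N\ln N},\qquad Z_N(t)=\frac{S(Nt)}{b_N},\qquad
Y_N(t)=\frac{Y(Nt)}{b_N},\qquad \sigma^2=\frac1{128\pi}.
\]
Let $\bar W_\sigma$ be the planar Wiener process with covariance $\sigma^2tI$ at time $t$. The symbol $\Rightarrow$ denotes convergence in distribution, and $C([0,\cT],\R^2)$ carries the uniform topology.

\begin{theorem}\label{thm:1}
For every $\cT\in(0,\infty)$, $Z_N\Rightarrow\bar W_\sigma$ in $C([0,\cT],\R^2)$.
\end{theorem}

The main theorem concerns the position in physical time.

\begin{theorem}\label{thm:2}
For every $\cT\in(0,\infty)$, $Y_N$ converges in distribution in $C([0,\cT],\R^2)$ to $\bar W_\sigma(8\,\cdot)$, the planar Wiener process with covariance $8\sigma^2tI=tI/(16\pi)$.
\end{theorem}

Let $H$ be the complex $L^2$ space of the uniform probability measure on $\{1,2\}\times\Tt$, and let $\langle f\rangle$ be the mean of $f\in H$. Given $u_0\in L^2(\R^2;H)$, let $u$ be the mild solution of \eqref{eq:B} with $u(0,y)=u_0(y/b_N)$, and put $u^N(t,y)=u(Nt,b_Ny)$.

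\begin{theorem}\label{thm:3}
For every $u_0\in L^2(\R^2;H)$ and $t>0$, $u^N(t)$ converges strongly in $L^2(\R^2;H)$ to $\bar u(t)$, where
\[
\partial_t\bar u=\tfrac12(8\sigma^2)\Delta\bar u,\qquad \bar u(0,y)=\langle u_0(y)\rangle.
\]
\end{theorem}

\subsection*{Remark}
These statements correspond to Theorems 3.1--3.3 of \cite{Ba}, with the same value of $\sigma^2$. In the arXiv version of that paper, the last two have $\sigma^2$ in place of $8\sigma^2$. The reason is that the stationary mean waiting time is taken there to be $1$. The invariant measure of $P$ is $\frac18\Phi(k)\,dk$, so this mean is in fact $\int\Phi^{-1}\cdot\frac18\Phi\,dk=\frac18$, and the correction is necessary. Replacing $R$ by $R/8$ multiplies all $\tau_n$ and $\xi_n$ by $8$. With that normalization the three theorems hold with a single constant, $64\sigma^2$, as in the formulation of \cite{Ba}.

Theorem \ref{thm:3} is stronger than its counterpart, which gives weak convergence under an additional integrability assumption on $\hat u_0$.

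\section{Sketch of the proof}\label{sec:sketch}

The arguments of this section are complete, except for Lemma \ref{lem:stack} and Proposition \ref{prop:iid}. Both are proved in Section \ref{sec:details}.

\subsection{Two independent stacks}

A \emph{card} is a triple $(k,z,j)$ made of a wave number $k$, a number $z>0$ and a pointer $j\in\{1,2\}$. It describes a flight of duration $z/\Phi(k)$ and displacement $zv(k)/\Phi(k)$. A \emph{$\nu$-card} is a random card with law
\[
\nu(dk)\,e^{-z}dz\,q_j(k).
\]
Take one $\mu$-card and, for $a=1,2$, an infinite sequence of $\nu_a$-cards, called stack $a$. All these cards are independent. Let $(X_0,e_0,J_0)$ be the $\mu$-card. Recursively, let $(X_{n+1},e_{n+1},J_{n+1})$ be the first unused card of stack $J_n$.

\begin{lemma}\label{lem:stack}
The sequence $(X_n,e_n)_{n\ge0}$ has the law described in Section 2. The sequence $(J_n)_{n\ge0}$ is a Markov chain on $\{1,2\}$ whose transition matrix is symmetric and has positive entries.
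\end{lemma}

We work with this construction from now on. Denote by $\tau^a_\ell$ and $\xi^a_\ell$ the duration and the displacement on the $\ell$-th card of stack $a$. For integers $n\ge0$ put
\[
U_a(n)=\sum_{\ell=1}^n\xi^a_\ell,\qquad L_a(n)=\#\{m:\ 1\le m<n,\ J_{m-1}=a\},
\]
and extend both functions by linear interpolation. Thus $U_1$ and $U_2$ are independent random walks, and $L_a(n)$ counts how many of the first $n$ flights come from stack $a$. Sorting the flights by stack gives
\begin{equation}\label{eq:main}
S(x)=(x\wedge1)\,\xi_0+U_1\big(L_1(x)\big)+U_2\big(L_2(x)\big),\qquad x\ge0.
\end{equation}
This is immediate at integer $x$. It extends to all $x$ because both sides are affine on each $[n,n+1]$: there each $L_a$ is either constant or moves linearly from an integer to the next.

In the same way, $T(n)=\tau_0+\sum_a\sum_{\ell\le L_a(n)}\tau^a_\ell$ for $n\ge1$. By the symmetry $k_1\leftrightarrow k_2$,
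\[
\E\tau^a_\ell=\int_{\Tt}dk\,\frac{2s_a}{8s}=\frac18 .
\]
Apply the strong law of large numbers to the two-state chain $(J_n)$, whose invariant law is uniform, and to the two i.i.d.\ sequences $(\tau^a_\ell)_\ell$. We obtain, almost surely as $x\to\infty$,
\begin{equation}\label{eq:lln}
\frac{L_a(x)}x\to\frac12,\qquad \frac{T(x)}x\to\frac18,\qquad\text{and hence}\qquad \frac{T^{-1}(x)}x\to8.
\end{equation}

It remains to know the scaling limit of each walk. We write $w_\cT(f,\delta)$ for the supremum of $|f(t)-f(t')|$ over $t,t'\in[0,\cT]$ with $|t-t'|\le\delta$.

\begin{proposition}\label{prop:iid}
Let $U_a^N(t)=U_a(Nt)/b_N$, and
\[
C_1=\frac1{256\pi}\begin{pmatrix}3&0\\0&1\end{pmatrix},\qquad
C_2=\frac1{256\pi}\begin{pmatrix}1&0\\0&3\end{pmatrix}.
\]
For all $\cT,\eta>0$,
\begin{equation}\label{eq:tight}
\lim_{\delta\downarrow0}\limsup_{N\to\infty}\Pro\big[w_\cT(U^N_a,\delta)>\eta\big]=0,
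\end{equation}
and $U^N_a\Rightarrow B_a$ in $C([0,\cT],\R^2)$, where $B_a$ is a Wiener process with covariance $tC_a$.
\end{proposition}

\subsection{Proof of Theorems \ref{thm:1} and \ref{thm:2}}

For Theorem \ref{thm:1} take $h(t)=t$ and $c=1$. For Theorem \ref{thm:2} take $h=T^{-1}$ and $c=8$. In both cases the process of interest is $S(h(Nt))/b_N$, and \eqref{eq:main} gives
\[
\Big|\frac{S(h(Nt))}{b_N}-\sum_{a=1}^2U_a^N\big(\lambda_a^N(t)\big)\Big|\le\frac{|\xi_0|}{b_N},
\qquad \lambda^N_a(t):=\frac{L_a(h(Nt))}N .
\]
The bound tends to zero almost surely, since $X_0\neq0$.

By \eqref{eq:lln}, for each $\ve>0$ there is an almost surely finite $M$ such that $|L_a(h(t))-ct/2|\le\ve t+M$ for all $t\ge0$. Hence $\lambda^N_a(t)\to ct/2$ uniformly on $[0,\cT]$, almost surely. So for each $\delta\in(0,1)$, with probability tending to one,
\[
\sup_{t\le\cT}\big|U^N_a(\lambda^N_a(t))-U^N_a(ct/2)\big|\le w_{c\cT+1}(U^N_a,\delta).
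\]
By \eqref{eq:tight}, the left side tends to zero in probability. This step does not require $\lambda_a^N$ to be independent of the walks.

Our process is therefore uniformly close, in probability, to $U^N_1(ct/2)+U_2^N(ct/2)$. These two terms are independent, so their sum converges in distribution to $B_1(ct/2)+B_2(ct/2)$ with $B_1,B_2$ independent. This is a Wiener process with covariance $\frac{ct}2(C_1+C_2)=c\sigma^2tI$. \qed

\subsection{Proof of Theorem \ref{thm:3}}

After a Fourier transform in $y$,
\[
\hat u^N(t,p)=e^{NtA_N}\hat u_0(p),\qquad A_N=\cL-ib_N^{-1}\,p\cdot v .
\]
Fix $p\in\R^2$ and $t>0$. The operator $\cL$ is bounded and self-adjoint on $H$, with
\[
(f,-\cL f)_H=\frac12\iint dk\,dk'\,R(k,k')\,|f(1,k)-f(2,k')|^2 .
\]
Thus $e^{\theta A_N}$ is a contraction for $\theta\ge0$. As $R>0$ almost everywhere, the null space of $\cL$ consists of the constants. We claim that
\begin{equation}\label{eq:mode}
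e^{NtA_N}f\to e^{-4\sigma^2|p|^2t}\langle f\rangle\quad\text{in }H,\qquad\text{for every }f\in H.
\end{equation}

For $f=1$, the Feynman--Kac formula gives $(e^{NtA_N}1)(\alpha,k)=\E[e^{-ip\cdot Y_N(t)}\mid X_0=k]$. Then \eqref{eq:mode} follows from Theorem \ref{thm:2} with $\mu=\delta_k$, $k\ne0$, and bounded convergence.

Now let $\langle f\rangle=0$. Since $A_N\to\cL$ in operator norm, for each fixed $\theta>0$,
\[
\limsup_{N\to\infty}\|e^{NtA_N}f\|_H\le\lim_{N\to\infty}\|e^{\theta A_N}f\|_H=\|e^{\theta\cL}f\|_H .
\]
By the spectral theorem, the right side tends to zero as $\theta\to\infty$. This proves \eqref{eq:mode}.

Apply \eqref{eq:mode} to $f=\hat u_0(p)$. The squared norm of the difference of its two sides is at most $4\|\hat u_0(p)\|_H^2$. Dominated convergence in $p$ and Plancherel's theorem finish the proof. \qed

\section{Details}\label{sec:details}

\subsection{Proof of Lemma \ref{lem:stack}}

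Prescribing the pointers $J_0=j_0,\dots,J_{n-1}=j_{n-1}$ determines which $n$ distinct cards of the stacks are drawn at steps $1,\dots,n$. These cards and the initial one are independent. Hence the law of $(X_m,e_m,J_m)_{0\le m\le n}$ is
\[
\mu(dk_0)\,e^{-z_0}dz_0\,q_{j_0}(k_0)\prod_{m=1}^n\nu_{j_{m-1}}(dk_m)\,e^{-z_m}dz_m\,q_{j_m}(k_m),
\]
where $k_0,\dots,k_n$ now denote points of $\Tt$. Summing over the pointers and using \eqref{eq:mix} gives the first assertion. Integrating over the other variables instead shows that $(J_n)$ is a Markov chain, with transition probabilities $\int q_{a'}\,d\nu_a=2\int dk\,s_as_{a'}/s$. These are positive and symmetric in $a,a'$. \qed

\subsection{Proof of Proposition \ref{prop:iid}}

The proposition is a case of the classical invariance principle in the domain of attraction of the normal law \cite{GK,Sk}. We prove it directly.

\smallskip\noindent\emph{Characteristic function.}
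Fix $p\in\R^2$ and let $g=p\cdot v/\Phi$. Since $g$ is odd and $\nu_a$ is even, $\xi^a_1$ is symmetric. Integrating out the exponential variable,
\[
1-\E\, e^{i\ve p\cdot\xi^a_1}=1-\int\frac{d\nu_a}{1-i\ve g}=\int\frac{\ve^2g^2}{1+\ve^2g^2}\,d\nu_a .
\]
Write $k=r\omega$ with $r=|k|$. Taylor's formula gives, uniformly on $\Tt\setminus\{0\}$,
\[
2s_a(k)=2\pi^2r^2\omega_a^2+O(r^4),\qquad g(k)=\frac{p\cdot\omega}{8\pi^2r^2}+O(1).
\]
Let $\ve\downarrow0$. The disc $\{r\le\sqrt\ve\}$ has $\nu_a$-measure $O(\ve^2)$. Outside it, dropping the denominator changes the last integral by at most
\[
\ve^4\int_{r>\sqrt\ve}g^4\,d\nu_a=O\Big(\ve^4\int_{\sqrt\ve}^1r^{-5}dr\Big)=O(\ve^2).
\]
Moreover $2s_ag^2=\omega_a^2(p\cdot\omega)^2/(32\pi^2r^2)+O(1)$. Integrating in polar coordinates, we find
\begin{align*}
1-\E\, e^{i\ve p\cdot\xi^a_1}
&=\frac{\ve^2}{32\pi^2}\int_{\sqrt\ve}^{1/2}\frac{dr}r\int_{|\omega|=1}d\omega\,\omega_a^2(p\cdot\omega)^2+O(\ve^2)\\
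&=\ve^2\ln(1/\ve)\;p\cdot C_ap+O(\ve^2).
\end{align*}
Here we used that $\omega_a^4$ and $\omega_1^2\omega_2^2$ have integrals $3\pi/4$ and $\pi/4$ over the circle, while the terms odd in $\omega_1$ vanish.

For $\ve=1/b_N$ we have $N\ve^2\to0$ and $N\ve^2\ln(1/\ve)\to\frac12$. L\'evy's continuity theorem then gives, for integers $n_N$,
\begin{equation}\label{eq:clt}
U_a(n_N)/b_N\Rightarrow\mathcal N(0,tC_a)\qquad\text{whenever }n_N/N\to t.
\end{equation}
The walk has independent stationary increments. Also $|U_a(Nt)-U_a(\lfloor Nt\rfloor)|$ is bounded by the length of a single step, whose law does not depend on $N$. So the finite dimensional distributions of $U_a^N$ converge to those of $B_a$.

\smallskip\noindent\emph{Tightness.}
We use L\'evy's inequality \cite[Proposition 2.3]{LT}: the partial sums $V_\ell$ of independent symmetric random vectors satisfy $\Pro[\max_{\ell\le m}|V_\ell|>\lambda]\le2\Pro[|V_m|>\lambda]$ for all $\lambda>0$.

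Let $m=\lceil\delta N\rceil$, and cover $[0,N\cT]$ by at most $1+\cT/\delta$ consecutive blocks of length $m$, starting at $0$. Two points at distance at most $\delta N$ lie in the same block or in adjacent ones. So if $w_\cT(U_a^N,\delta)>\eta$, then in some block the walk moves by more than $\eta b_N/3$ from its value at the start of the block. By L\'evy's inequality and \eqref{eq:clt},
\begin{align*}
\limsup_{N\to\infty}\Pro\big[w_\cT(U^N_a,\delta)>\eta\big]
&\le2\Big(1+\frac\cT\delta\Big)\limsup_{N\to\infty}\Pro\big[|U_a(m)|>\eta b_N/3\big]\\
&\le2\Big(1+\frac\cT\delta\Big)\Pro\big[\sqrt\delta\,|B_a(1)|\ge\eta/3\big].
\end{align*}
The Gaussian tail is $o(\delta)$ as $\delta\downarrow0$, which proves \eqref{eq:tight}. For continuous processes starting at $0$, condition \eqref{eq:tight} implies tightness, and tightness together with convergence of the finite dimensional distributions implies convergence in distribution \cite[Section 7]{Bi2}. Hence $U_a^N\Rightarrow B_a$. \qed

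\end{document}
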